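\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SU}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title{\bf On the illumination of permutation-invariant convex bodies, and the sharp bound for 1-symmetric ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

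\begin{abstract}
\small
Sun and Vritsiou \cite{SV} showed that a 1-symmetric convex body in $\R^n$, $n\gs3$, other than a cube can be illuminated by $2^n-2$ directions. For $n\gs 4$, Rotem, Schejter and Slomka \cite{RSS} lowered this to $3\cdot2^{n-2}+1$. We strengthen these results in two ways. First, we prove the bound $2^{n-1}$, which is best possible, for every $n\gs4$. Second, we establish the Hadwiger-Boltyanski Illumination Conjecture, with its equality case and in all dimensions, for convex bodies that are only assumed to be invariant under permutations of the coordinates. The conjecture follows for every convex body invariant under an irreducible finite reflection group.
\end{abstract}

\section{Introduction}

Let $K\subset\R^n$ be a \emph{convex body}, that is, a compact convex set with interior points. A direction $d\neq0$ \emph{illuminates} a point $x\in\partial K$ if $x+\varepsilon d\in\intr K$ for some $\varepsilon>0$. The \emph{illumination number} $\II(K)$ is the least number of directions that together illuminate all of $\partial K$. The central problem about this number goes back to \cite{Bol,Had}.

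\medskip
\noindent{\bf The Hadwiger-Boltyanski Illumination Conjecture.} Every convex body $K\subset\R^n$ satisfies $\II(K)\ls2^n$, with equality only for parallelepipeds.
\medskip

Levi \cite{Levi} settled the planar case, and dimension three is the subject of the recent preprint \cite{AHZ}, which we do not use. For general $n$, Gorodzha \cite{Gor} has proved the fractional form of the conjecture and deduced that $\II(K)\ls2^n(n\ln n+n\ln\ln n+O(n))$. See \cite{BK} for the earlier history and for many special classes.

This paper concerns bodies with symmetries. We call $K$ \emph{permutation-invariant} if it is preserved by all permutations of the coordinates, \emph{1-unconditional} if it is preserved by all changes of their signs, and \emph{1-symmetric} if it has both properties. The closest earlier results are the following.
\begin{itemize}
\item Tikhomirov \cite{Tik} proved the conjecture for 1-symmetric bodies when $n$ is large.
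\item Sun and Vritsiou \cite{SV} proved it for 1-symmetric bodies in every dimension, with the bound $2^n-2$ for non-cubes when $n\gs3$. In \cite{SV2} they treated 1-unconditional bodies in $\R^3$ and $\R^4$, and some families in higher dimensions.
\item Rotem, Schejter and Slomka \cite[Theorem 1.4]{RSS} obtained $3\cdot2^{n-2}+1$ for 1-symmetric non-cubes when $n\gs4$. They also announce an asymptotic bound $2^{n-1}(1+o(1))$, to appear elsewhere.
\end{itemize}

We have two aims. One is to find the optimal bound for 1-symmetric non-cubes, which is exactly $2^{n-1}$ for every $n\gs4$. The other is to prove the conjecture without any assumption on sign changes. Permutation-invariant bodies form a much larger class, and need not even have a centre of symmetry. Precise statements are in Subsection \ref{sub:results}.

\section{Preliminaries, and statements of the results}

We write $[n]=\{1,\dots,n\}$ and $\one=e_1+\dots+e_n$, where $e_1,\dots,e_n$ is the standard basis. For $x\in\partial K$, let $N(x)$ be the set of \emph{non-zero} outer normals of $K$ at $x$. We use the usual criterion for illumination in the following form.

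\medskip
\noindent{\bf Criterion A.} The direction $-d$ illuminates $x$ if and only if $\ip ud>0$ for all $u\in N(x)$.
\medskip

The set illuminated by one direction is open in $\partial K$. If a boundary point $y$ is a convex combination of points of $K$ in which $x$ has positive weight, then $N(y)\subseteq N(x)$. Hence directions that illuminate the extreme points of $K$, or of a proper face of $K$, illuminate all of $\partial K$, or all of that face.

\medskip
\noindent{\bf Theorem B} (Levi \cite{Levi}){\bf.} A planar convex body has illumination number $3$, unless it is a parallelogram, in which case the number is $4$.
\medskip

As in \cite{SV}, let $\SU^n$ be the class of 1-symmetric bodies $\B\subset\R^n$ scaled so that $e_1\in\partial\B$. Then $\B\subseteq[-1,1]^n$. Put
\[
m_\B=\max\{k:e_1+\dots+e_k\in\B\},\qquad M_x=\{i:|x_i|=\|x\|_\infty\}.
\]
The body $\B$ is the cube exactly when $m_\B=n$. If $x\in\B$ and $|M_x|>m_\B$, then $\|x\|_\infty<1$.

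The next lemma is well known; compare \cite[Lemma 4]{Tik}.

\begin{lemma}\label{lem:order}
Let $x\in\partial K$ and $u\in N(x)$.
\begin{itemize}
\item[(a)] If $K$ is permutation-invariant, then $x_i>x_j$ implies $u_i\gs u_j$.
\item[(b)] If $K$ is 1-symmetric, then $u_ix_i\gs0$ for all $i$, and $|x_i|>|x_j|$ implies $|u_i|\gs|u_j|$.
\end{itemize}
\end{lemma}
\begin{proof}
If $y$ is obtained by interchanging $x_i$ and $x_j$, then $0\ls\ip u{x-y}=(u_i-u_j)(x_i-x_j)$. This gives (a). In (b), reversing the sign of $x_i$ gives $u_ix_i\gs0$. A simultaneous change of signs then makes both $x$ and $u$ non-negative, and (a) applies.
\end{proof}

Most of our directions will have components on several very different scales. To avoid tracking the scales we use the familiar device of lexicographic perturbation.

\begin{definition}
A \emph{cascade} is a finite sequence $\Gamma=(d_1,\dots,d_r)$ of vectors. A vector $u$ is \emph{$\Gamma$-positive} if the numbers $\ip u{d_1},\dots,\ip u{d_r}$ are not all zero and the first non-zero one is positive. We say that $\Gamma$ \emph{controls} $V\subseteq\partial K$ if every $u\in N(x)$, $x\in V$, is $\Gamma$-positive. It \emph{lights} $x\in\partial K$ if it controls a neighbourhood of $x$ in $\partial K$.
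\end{definition}

Thus the one-term cascade $(d)$ lights $x$ exactly when $-d$ illuminates $x$.

\begin{lemma}\label{lem:cascade}
Let $C\subseteq\partial K$ be compact. Suppose that each point of $C$ has a neighbourhood in $C$ controlled by one of the cascades $\Gamma_1,\dots,\Gamma_L$. Then $C$ can be illuminated by $L$ directions. In particular, if $L$ cascades light all points of $\partial K$, then $\II(K)\ls L$.
\end{lemma}
\begin{proof}
Taking closed neighbourhoods and a finite subcover, we write $C=C_1\cup\dots\cup C_L$ with $C_l$ compact and controlled by $\Gamma_l$. The unit normals at the points of $C_l$ form a compact set. So it suffices to show that, for a compact set $A$ of $(d_1,\dots,d_r)$-positive vectors, there is $d$ with $\ip ud>0$ for all $u\in A$.

This is clear for $r=1$. For $r>1$, induction gives $d'$ with $\ip u{d'}>0$ on $A\cap d_1^\perp$. The function $\ip\cdot{d_1}$ is non-negative on $A$, and positive on the compact set $\{u\in A:\ip u{d'}\ls0\}$. Hence $d=td_1+d'$ works for large $t$.
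\end{proof}

Neighbourhoods matter here: $(e_1,e_2)$ and $(-e_1,-e_2)$ control complementary half-open arcs of a circle, yet the disc needs three directions. We will therefore derive positivity from conditions that are open in $x$.

We also need one combinatorial result. Consider the graph of the cube, with vertex set $\{-1,1\}^n$, and identify faces with their vertex sets. Given a perfect matching $\PP$, call a face \emph{closed} if it is a union of edges of $\PP$. The matching is \emph{special} if no face of dimension $2,\dots,n-1$ is closed.

\medskip
\noindent{\bf Theorem C} (Perezhogin \cite{Per}; see \cite{Fil} for an account in English){\bf.} A special perfect matching exists for $n=4$ and for every $n\gs6$. None exists for $n=5$.

\subsection{Comparing with the earlier approaches}\label{sub:results}

We prove the following two theorems.

\medskip
\noindent{\bf Theorem D.} \emph{Let $n\gs4$, and let $\B\subset\R^n$ be a 1-symmetric convex body that is not a multiple of $[-1,1]^n$. Then $\II(\B)\ls2^{n-1}$.}

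\medskip
\noindent{\bf Theorem E.} \emph{Let $n\gs2$, and let $K\subset\R^n$ be a permutation-invariant convex body that is not a parallelepiped. Then $\II(K)\ls2^n-1$.}
\medskip

Both bounds are attained in every dimension for which they are stated.

Theorem D builds on two ideas from \cite{SV}. The first is deep illumination: a direction has one dominant coordinate, which in \cite{SV} can be read off a Hamilton cycle of the cube. The second is that a very small coordinate may be allowed the wrong sign. The paper \cite{RSS} applies the second idea to the last coordinate of many directions at once, and imposes a parity condition on some of the sign vectors. We keep only the even sign vectors, and let two disjoint perfect matchings choose the dominant coordinate and the very small one. Unlike \cite{SV}, we do not require the directions to come in opposite pairs.

Theorem E needs a different method, because without sign changes a point may leave $K$ when its coordinates shrink. We slice $K$ orthogonally to $\one$. By Lemma \ref{lem:order}(a), $2^n-2$ directions in $\one^\perp$ illuminate everything outside the two end slices. The difficulty is that the two ends require these directions to be tilted in opposite ways. Lemma \ref{lem:heights} shows that, whenever both ends matter, the slices are constrained enough for a consistent choice of tilts to exist.

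Section \ref{sec:examples} gives the extremal examples. Section \ref{sec:tools} constructs the cascades, and Section \ref{sec:main} proves Theorems D and E. Section \ref{sec:more} extends Theorem E to reflection groups and to nearly invariant bodies.

\section{`Extremal' convex bodies}\label{sec:examples}

Suppose that $K\subseteq[-1,1]^n$ and that $x,y\in K$ satisfy $x_i=1$, $y_i=-1$ for some $i$. Then no direction illuminates both $x$ and $y$. This gives the lower bounds in the first two examples.

\begin{enumerate}
\item The 1-symmetric body $\{x\in[-1,1]^n:\sum_i|x_i|\ls n-1\}$ contains $\{-1,1\}^{n-1}\times\{0\}$, so it needs $2^{n-1}$ directions. Thus Theorem D is sharp. It does not extend to $n=3$, where the octahedron attains the bound $6$ of \cite{SV}.
\item The convex hull of $\{-1,1\}^n\setminus\{\one\}$ is permutation-invariant and is not a parallelepiped. Its $2^n-1$ vertices need distinct directions. Thus Theorem E is sharp.
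\item The body in $\R^4$ given by $|\ip xw|\ls1$ for all $w\in\{-1,1\}^4$ with $w_1w_2w_3w_4=1$ is a permutation-invariant cube with two facets orthogonal to $\one$. This second position of the cube accounts for the last step in the proof of Theorem E.
\end{enumerate}

\section{Constructing the cascades}\label{sec:tools}

\subsection{Cascades from perfect matchings}

For $w\in\{-1,1\}^n$, let $w^i$ be $w$ with its $i$-th sign reversed. Call $w$ \emph{even} if $w_1\cdots w_n=1$, and \emph{odd} otherwise. For distinct $p,q\in[n]$ define
\[
\Gamma(w,p,q)=(w_pe_p,\ w-w_qe_q,\ w_qe_q).
\]
A non-empty set $M\subseteq[n]$ is \emph{dominant} for $x$ if $x_i\neq0$ for $i\in M$, and $|x_i|>|x_j|$ for $i\in M$, $j\notin M$. For instance, $M_x$ is dominant when $x\neq0$.

\begin{lemma}\label{lem:triple}
Let $\B\in\SU^n$, $x\in\partial\B$, and let $M$ be dominant for $x$. Suppose that $p\in M$, that $w_i=\sign(x_i)$ for $i\in M\setminus\{q\}$, and that $w_qx_q>-1$. Then $\Gamma(w,p,q)$ lights $x$.
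\end{lemma}
\begin{proof}
The hypotheses are open in $x$, so it is enough to consider $u\in N(x)$. By Lemma \ref{lem:order}(b) we have $w_pu_p\gs0$, and $u_p=0$ forces $u$ to vanish outside $M$. In that case $\ip u{w-w_qe_q}=\sum_{i\in M\setminus\{q\}}|u_i|\gs0$. If this also vanishes, then $u=te_q$ with $t\neq0$. So $x_q=\sign(t)$, and $w_qx_q>-1$ gives $w_qt>0$.
\end{proof}

\begin{lemma}\label{lem:matchings}
For every $n\gs4$ the cube has edge-disjoint perfect matchings $\PP,\PP'$ with the following properties. If $n\neq5$, then $\PP$ is special. If $n=5$, then neither matching has an edge in direction $5$, and the only faces of dimension $2$, $3$ or $4$ closed for $\PP$ are the two facets $w_5=\pm1$.
\end{lemma}
\begin{proof}
For $n\neq5$ take $\PP$ from Theorem C. Deleting it leaves a regular bipartite graph, which has a perfect matching $\PP'$ by K\"onig's theorem.

For $n=5$, first assign indices to the even vertices of the 4-cube in two ways:
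\[
\begin{array}{c|cccc}
w&\pm(1,1,1,1)&\pm(1,1,-1,-1)&\pm(1,-1,1,-1)&\pm(1,-1,-1,1)\\\hline
i_1(w)&1&3&4&2\\
i_2(w)&2&4&3&1
\end{array}
\]
Let $\PP_k$ consist of the edges $\{w,w^{i_k(w)}\}$. In each row, whenever two even vertices differ in exactly two positions, only one of the two vertices is assigned one of these positions. Hence $\PP_k$ is a perfect matching with no closed 2-face. Each index is assigned to a pair of opposite vertices, so no facet is closed either. Thus $\PP_1,\PP_2$ are special, and they share no edge.

In the 5-cube, let $\PP$ be $\PP_1$ on the facet $w_5=1$ and $\PP_2$ on the facet $w_5=-1$. Define $\PP'$ with the roles reversed. A face $G\times\{1\}$ or $G\times\{-1\}$ of dimension at least $2$ is closed only if $G$ is the whole 4-cube. If $G\times\{-1,1\}$ is closed, then $G$ is closed for both $\PP_1$ and $\PP_2$, which again forces $G$ to be the whole 4-cube.
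\end{proof}

Fix such matchings, and let $w^{p(w)}$ and $w^{q(w)}$ be the partners of $w$ in $\PP$ and $\PP'$. Then $p(w)\neq q(w)$. Since no 2-face is closed for $\PP$,
\begin{equation}\label{eq:square}
p(w^i)\neq p(w)\qquad\text{whenever }i\neq p(w).
\end{equation}

\begin{lemma}\label{lem:faces}
Let $\emptyset\neq M\subseteq[n]$, let $\epsilon\in\{-1,1\}^M$, and let $G$ be the face of all vertices that agree with $\epsilon$ on $M$.
\begin{itemize}
\item[(a)] If $|M|\ls n-2$ and $G$ is not closed for $\PP$, then some even $w\in G$ has $p(w)\in M$.
\item[(b)] If $|M|\gs n-1$, then some even $w$ has $p(w)\in M$ and agrees with $\epsilon$ on $M\setminus\{q(w)\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The face $G$ has equally many even and odd vertices. If all its even vertices were matched inside $G$, it would be closed.

(b) If $M=[n]$, take $\epsilon$ or its partner in $\PP'$, whichever is even. If $M=[n]\setminus\{j\}$, then $G=\{v,v^j\}$ with $v$ odd. When $G\notin\PP$, take $w=v^j$. When $G\in\PP$, we have $p(v)=j\neq q(v)$, and we take $w=v^{q(v)}$. Then $q(w)=q(v)$, and $p(w)\neq j$ by \eqref{eq:square}.
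\end{proof}

\subsection{Cascades from slices}\label{sub:slices}

Let $n\gs3$ and let $K\subset\R^n$ be permutation-invariant. Put $H=\one^\perp$, and write
\[
x=\bar x+h(x)\one,\qquad h(x)=\frac1n\sum_ix_i,\qquad\bar x\in H.
\]
We call $h(x)$ the \emph{height} of $x$. The affine maps
\begin{equation}\label{eq:maps}
x\mapsto\lambda_1\bar x+(\lambda_2h(x)+\lambda_3)\one,\qquad\lambda_1\lambda_2\neq0,
\end{equation}
commute with permutations, so we may assume that $h(K)=[0,1]$. This normalisation survives the two \emph{flips} $\bar x\mapsto-\bar x$ and $h\mapsto1-h$. For $c\in[0,1]$ define
\begin{gather*}
K_c=\{y\in H:y+c\one\in K\},\qquad F_-=K_0,\qquad F_+=K_1+\one,\\
a(c)=\max_{y\in K_c}y_1,\qquad b(c)=\max_{y\in K_c}(-y_1),\qquad g(c)=\max_{y\in K_c}\Bigl(-\frac{y_1+y_2}2\Bigr).
\end{gather*}
The functions $a,b,g$ are concave and upper semicontinuous on $[0,1]$, hence continuous. For disjoint non-empty $S,R\subset[n]$ let
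\[
\omega(S,R)=\frac1{|S|}\sum_{i\in S}e_i-\frac1{|R|}\sum_{i\in R}e_i\in H,\qquad\omega_j=\omega(\{j\},[n]\setminus\{j\}).
\]
We write $S\succ_xR$ if $x_i>x_j$ for all $i\in S$, $j\in R$.

Replacing some coordinates of a point of $K_c$ by their mean gives another point of $K_c$. Therefore $K_c$ contains $0$, $a(c)\omega_j$ and $-b(c)\omega_j$, as well as a point with any two prescribed coordinates equal to $-g(c)$. It follows that either $K_c=\{0\}$, or $a(c),b(c)>0$ and $0\in\intr_HK_c$, where $\intr_H$ denotes the interior in $H$. The second alternative holds for $0<c<1$, and then $c\one\in\intr K$. Moreover,
\begin{equation}\label{eq:Q}
c\one+t\omega_j\in K\iff(c,t)\in Q:=\{(c,t):0\ls c\ls1,\ -b(c)\ls t\ls a(c)\}.
\end{equation}

Two further facts will be used repeatedly. By Lemma \ref{lem:order}(a), if $S\succ_xR$ and $u\in N(x)$, then
\begin{equation}\label{eq:omega}
\ip u{\omega(S,R)}\gs0,\quad\text{with equality only if $u$ is constant on }S\cup R.
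\end{equation}
If a vector $u$ is constant on $[n]\setminus\{j\}$, then a direct computation gives
\begin{equation}\label{eq:plane}
\ip uz=\ip u\one\,h(z)+\ip u{\omega_j}\,\bar z_j\qquad(z\in\R^n).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\sigma$ be a sign, let $x\in\partial K\setminus F_{-\sigma}$, and suppose that $S\succ_xR$.
\begin{itemize}
\item[(a)] If $S\cup R=[n]$, then $(\omega(S,R),\sigma\one)$ lights $x$.
\item[(b)] If $S\cup R=[n]\setminus\{j\}$ and $\bar x_j>-b(h(x))$, then $(\omega(S,R),\omega_j,\sigma\one)$ lights $x$.
\item[(c)] If $S\cup R=[n]\setminus\{j\}$ and $\bar x_j<a(h(x))$, then $(\omega(S,R),-\omega_j,\sigma\one)$ lights $x$.
\end{itemize}
When $0<h(x)<1$, the last vector $\sigma\one$ may be omitted.
\end{lemma}
\begin{proof}
All hypotheses are open in $x$, so consider $u\in N(x)$. If $u=t\one$, then $x\in F_{\sign(t)}$, and so $\sigma t>0$; this cannot happen when $0<h(x)<1$. Together with \eqref{eq:omega}, this proves (a).

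In (b) and (c) we may assume, by \eqref{eq:omega}, that $u$ is constant on $[n]\setminus\{j\}$. Apply \eqref{eq:plane} to the points of $K$ at the height of $x$. If $\ip u{\omega_j}<0$, then $\bar x_j=-b(h(x))$. If $\ip u{\omega_j}>0$, then $\bar x_j=a(h(x))$. If $\ip u{\omega_j}=0$, then $u$ is a multiple of $\one$. Both claims follow.
\end{proof}

\begin{definition}
An end slice $K_e$, $e\in\{0,1\}$, is \emph{hidden} if $K_e\subset\intr_HK_c$ for some $c\in[0,1]$.
\end{definition}

An end equal to $\{0\}$ is hidden. \emph{For the rest of this subsection, assume that neither end is hidden.} Then $F_+$ and $F_-$ are facets, and $a,b>0$ on $[0,1]$. For $1\ls s\ls n-2$ define
\begin{align*}
U_s&=\{c:\text{some point of $K_c$ has at least $s+1$ coordinates equal to }a(c)\},\\
D_s&=\{c:\text{some point of $K_c$ has at least $n-s$ coordinates equal to }-b(c)\}.
\end{align*}
The flip $\bar x\mapsto-\bar x$ exchanges $a$ with $b$, and $U_s$ with $D_{n-1-s}$.

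\begin{lemma}\label{lem:heights}
Let $c'\in D_s$.
\begin{itemize}
\item[(a)] For $c\in U_s$ we have
$\dfrac{a(c)}{b(c)}\ls\dfrac{n-s-1}{s+1}<\dfrac{n-s}s\ls\dfrac{a(c')}{b(c')}$. In particular, $U_s\cap D_s=\emptyset$.
\item[(b)] If $0,1\in U_s$, then $b$ is constant.
\item[(c)] If $s=1$, then $K_{c'}$ is the simplex $\{y\in H:\min_iy_i\gs-b(c')\}$. If moreover $0<c'<1$, then $b$ is constant.
\end{itemize}
\end{lemma}
\begin{proof}
The coordinates of a point of $K_c$ lie in $[-b(c),a(c)]$ and add up to zero. This gives (a).

Put $\alpha=(n-s)b(c')/s$. By averaging, $K_{c'}$ contains every vector with $s$ coordinates equal to $\alpha$ and $n-s$ coordinates equal to $-b(c')$. These are the vertices of $H\cap[-b(c'),\alpha]^n$, which is a homothetic copy of the hypersimplex $\{z\in[0,1]^n:\sum_iz_i=s\}$. Hence
\[
K_{c'}\supseteq H\cap[-b(c'),\alpha]^n.
\]
For $s=1$ the right-hand side is the simplex in (c), and the reverse inclusion is trivial.

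Suppose that $b(e)<b(c')$ for an endpoint $e$. In case (b), part (a) gives $a(e)<\alpha$. In case (c), we have $a(e)\ls(n-1)b(e)<\alpha$. Either way $K_e$ would be hidden. So $b(c')\ls\min\{b(0),b(1)\}$. If $0<c'<1$, which in case (b) follows from (a), concavity forces $b$ to be constant.
\end{proof}

For $S\subseteq[n-1]$ write $S'=[n-1]\setminus S$. When $1\ls s=|S|\ls n-2$, let $X_S$ be the set of $x\in\partial K$ satisfying the three conditions
\[
S\succ_xS';\qquad\bar x_n=a(h(x))\ \Rightarrow\ h(x)\in U_s;\qquad\bar x_n=-b(h(x))\ \Rightarrow\ h(x)\in D_s.
\]
Let $X_\emptyset$ be the set of boundary points whose $n$-th coordinate is strictly the largest, and $X_{[n-1]}$ the set of those whose $n$-th coordinate is strictly the smallest.

\begin{proposition}\label{prop:family}
Every boundary point other than $0$ and $\one$ lies in some $X_S$, $S\subseteq[n-1]$. For each $S$ there are cascades $\Gamma_S^+,\Gamma_S^-$ which together light $X_S$, and such that $\sigma\one$ is $\Gamma_S^\sigma$-positive for both signs $\sigma$.
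\end{proposition}

At points of $\relint F_\sigma$ the only normals are positive multiples of $\sigma\one$. So every $\Gamma_S^\sigma$ lights $\relint F_\sigma$, and this takes care of the points $0$ and $\one$. Thus the proposition already gives $\II(K)\ls2^n$.

\begin{proof}
Let $x\in\partial K$ be different from $0,\one$ and outside $X_\emptyset\cup X_{[n-1]}$. Then $x_1,\dots,x_{n-1}$ are not all equal, and $x_n$ lies between their minimum and maximum. Put $c=h(x)$. If $\bar x_n=-b(c)$, take $S=\{i<n:\bar x_i>-b(c)\}$. Exactly $n-|S|$ coordinates of $\bar x$ equal $-b(c)$, so $x\in X_S$. Otherwise let $S$ be the set of $i<n$ at which $\max_{i<n}x_i$ is attained. If $\bar x_n=a(c)$, then $|S|+1$ coordinates of $\bar x$ equal $a(c)$. So again $x\in X_S$.

By Lemma \ref{lem:basic}(a) we may take $\Gamma_\emptyset^\pm=(\omega_n,\pm\one)$ and $\Gamma_{[n-1]}^\pm=(-\omega_n,\pm\one)$. For any other $S$, write $s=|S|$ and $\omega=\omega(S,S')$, and use the first of the following rules that applies.
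\begin{itemize}
\item[(i)] If $D_s=\emptyset$, take $\Gamma_S^\pm=(\omega,\omega_n,\pm\one)$.
\item[(ii)] If $U_s=\emptyset$, take $\Gamma_S^\pm=(\omega,-\omega_n,\pm\one)$.
\item[(iii)] If $0\notin U_s$ and $1\notin D_s$, take $\Gamma_S^+=(\omega,\omega_n,\one)$ and $\Gamma_S^-=(\omega,-\omega_n,-\one)$.
\item[(iv)] If $1\notin U_s$ and $0\notin D_s$, take $\Gamma_S^+=(\omega,-\omega_n,\one)$ and $\Gamma_S^-=(\omega,\omega_n,-\one)$.
\end{itemize}
In each case Lemma \ref{lem:basic} shows that $X_S$ is lit. In (iii), for example, a point of $X_S$ with $\bar x_n=a(h(x))$ has positive height and is lit by $\Gamma_S^+$. One with $\bar x_n=-b(h(x))$ has height below $1$ and is lit by $\Gamma_S^-$. Any other point of $X_S$ is lit by $\Gamma_S^+$ if its height is positive, and by $\Gamma_S^-$ if not.

Suppose that no rule applies. Then $U_s$ and $D_s$ are non-empty and, since they are disjoint, one of them contains both $0$ and $1$. The flip $\bar x\mapsto-\bar x$ fixes $\one$ and exchanges the roles of $S$ and $S'$, so we may assume that $0,1\in U_s$. By Lemma \ref{lem:heights}, $b$ is constant and $a(c)<\max a$ for all $c\in U_s$. Take
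\[
\Gamma_S^\pm=(\omega,\pm\one,-\omega_n).
\]
Every $x\in X_S$ has $\bar x_n<\max a$. By continuity of $a$, there are $c''\in[0,1]$ and a sign $\sigma$ with
\[
\bar x_n<a(c''),\qquad\sigma(h(x)-c'')>0.
\]
These conditions and $S\succ_xS'$ are open in $x$, and we check that they make every $u\in N(x)$ $\Gamma_S^\sigma$-positive. By \eqref{eq:omega} we may assume that $u$ is constant on $[n-1]$. As $b$ is constant, \eqref{eq:Q} gives $c''\one+\bar x_n\omega_n\in K$. Comparing this point with $x$ through \eqref{eq:plane}, we get $\sigma\ip u\one\gs0$. If $\ip u\one=0$, then $\ip u{\omega_n}\neq0$, and comparing $x$ with $c''\one+a(c'')\omega_n$ gives $\ip u{\omega_n}<0$.
\end{proof}

For later use we note that, by Lemma \ref{lem:basic},
\begin{equation}\label{eq:minus}
\Gamma_S^-\text{ lights }X_S\setminus F_+\quad\text{if $S\in\{\emptyset,[n-1]\}$, or if rule (i) or (ii) was used for $S$.}
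\end{equation}

\section{Main illumination results}\label{sec:main}

\subsection{Special case: 1-symmetric bodies}

\begin{proof}[Proof of Theorem D]
We may assume that $\B\in\SU^n$, so that $m_\B\ls n-1$. In the first three cases we light $\partial\B$ with $2^{n-1}$ cascades, which suffices by Lemma \ref{lem:cascade}.

\medskip
\noindent{\bf Case 1: $n\neq5$ and $m_\B\ls n-2$.} Use $\Gamma(w,p(w),q(w))$ for all even $w$. Given $x\in\partial\B$, choose $w$ by Lemma \ref{lem:faces} with $M=M_x$ and $\epsilon_i=\sign(x_i)$, and write $q=q(w)$. To apply Lemma \ref{lem:triple} we must exclude $w_qx_q=-1$. If $|M|\gs n-1$, this is impossible because $\|x\|_\infty<1$. If $|M|\ls n-2$, it would imply $q\in M$, whereas $w$ agrees with $\epsilon$ on all of $M$.

\medskip
\noindent{\bf Case 2: $n=5$ and $m_\B=3$.} Use the same cascades. The argument of Case 1 applies unless $M_x=\{5\}$. Suppose that $M_x=\{5\}$ and $x\neq\pm e_5$. Then
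\[
M=\{5\}\cup\{i\ls4:|x_i|=\max_{j\ls4}|x_j|\}
\]
is dominant for $x$. As $|M|\gs2$, the corresponding face is not a facet, so Lemma \ref{lem:faces} provides $w$. Since $q(w)\neq5$, we have $|x_{q(w)}|<1$, and Lemma \ref{lem:triple} applies.

Finally, $\B$ contains $e_5\pm e_i$ for $i\ls4$, so $e_5$ is in the relative interior of a facet with normal $e_5$. Any of our cascades with $w_5=1$ lights it. The point $-e_5$ is treated in the same way.

\medskip
\noindent{\bf Case 3: $n=5$ and $m_\B\ls2$.} Here we double the four-dimensional family, in the manner of the recursive construction in \cite{SV}. For each of the eight even vertices $w$ of the 4-cube, with $p$ and $q$ now referring to that cube, take
\[
\Gamma\bigl((w,w_1),5,q(w)\bigr)\qquad\text{and}\qquad\Gamma\bigl((w,-w_1),p(w),q(w)\bigr).
\]
If $M_x=\{5\}$, a cascade of the first kind with $w_1=\sign(x_5)$ lights $x$. Otherwise choose $w$ by Lemma \ref{lem:faces}, applied in dimension $4$ to $M_x\cap[4]$ and the signs of $x$. If $|M_x\cap[4]|\gs3$, then $\|x\|_\infty<1$. So, as in Case 1, we always have $w_{q(w)}x_{q(w)}>-1$. Lemma \ref{lem:triple}, with $M=M_x$, now applies to the second cascade if $5\notin M_x$, and to whichever cascade has fifth sign $\sign(x_5)$ if $5\in M_x$.

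\medskip
\noindent{\bf Case 4: $m_\B=n-1$.} Let $\theta\in(0,1)$ be such that $\theta\one\in\partial\B$, and fix $0<\eta<1-\theta$. For even $w$, let $d_w$ be $w$ with its $p(w)$-th coordinate multiplied by $\eta$. We show that each extreme point $x$ of $\B$ is illuminated by some $-d_w$. Below, $u$ is any element of $N(x)$, and Lemma \ref{lem:order}(b) is used throughout.

Suppose that $x_j=0$ for some $j$. The section $\B\cap e_j^\perp$ is a full $(n-1)$-dimensional cube, so $|x_i|=1$ for all $i\neq j$. Take the even $w$ that agrees with $x$ outside $j$. Then
\[
\ip u{d_w}\gs\sum_{i\neq j}|(d_w)_i|\,|u_i|-|u_j|>0,
\]
because $u\neq0$, $|u_i|\gs|u_j|$ for all $i$, and the positive weights $|(d_w)_i|$, $i\neq j$, add up to more than $1$.

Now suppose that $x$ has no zero coordinate, and let $v$ be its sign vector. If $v$ is even, take $w=v$. If $v$ is odd, put $k=p(v)$ and consider two possibilities.
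\begin{itemize}
\item $|x_k|=\min_i|x_i|$. Then $|x_k|\ls\theta$. Since $\pm e_k\in\B$,
\[
|u_k|\ls\ip ux\ls\theta|u_k|+\sum_{i\neq k}|u_i|.
\]
For $w=v^k$ we have $p(w)=k$, and so $\ip u{d_w}=\sum_{i\neq k}|u_i|-\eta|u_k|>0$.
\item $|x_j|<|x_k|$ for some $j$. For $w=v^j$ we have $p(w)\neq k$ by \eqref{eq:square}, and so
\[
\ip u{d_w}\gs|u_k|-|u_j|+\eta\sum_{i\neq j,k}|u_i|\gs0.
\]
If $\ip u{d_w}=0$, then $u$ is supported on $\{j,k\}$ and $|u_j|=|u_k|>0$. Hence $\ip ux<|u_j|+|u_k|$. This is impossible, as $\B$ contains the four points $\pm e_j\pm e_k$.\qedhere
\end{itemize}
\end{proof}

\subsection{General case: bodies with a hidden end}

For $n=2$, Theorem E is contained in Theorem B. From now on $n\gs3$, and $K$ is permutation-invariant and normalised as in Subsection \ref{sub:slices}. Theorem E is the combination of Propositions \ref{prop:hidden} and \ref{prop:nothidden}.

\begin{proposition}\label{prop:hidden}
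If $K$ has a hidden end, then $\II(K)\ls2^n-1$ or $K$ is a parallelepiped.
\end{proposition}
\begin{proof}
If $K_1\subset\intr_HK_c$, then $-\one$ illuminates $F_+$. Indeed, let $x\in F_+$ and $u\in N(x)$. We have $c<1$ and $\bar x+c\one\in K$, so $\ip u\one\gs0$. Equality would make $u\in H$ an outer normal of $K_c$ at its interior point $\bar x$. Likewise, $\one$ illuminates $F_-$ if $K_0$ is hidden.

Write $T^c=[n]\setminus T$. Every $x\notin\R\one$ satisfies $T\succ_xT^c$ for one of the $2^n-2$ non-empty proper subsets $T$ of $[n]$.

Suppose first that the ends are not both equal to $\{0\}$. After a flip, $K_1$ is hidden and $K_0\neq\{0\}$. By Lemma \ref{lem:basic}(a), the cascades $(\omega(T,T^c),-\one)$ light all boundary points outside $F_+\cup\{0\}$. They also light $0$, which is in the relative interior of the facet $F_-$. Adding the cascade $(\one)$, we get $\II(K)\ls2^n-1$.

It remains to assume that $K_0=K_1=\{0\}$ and $\II(K)\gs2^n$, and to show that $K$ is a parallelepiped.

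\medskip
\noindent{\bf Claim 1.} \emph{The planar body $Q$ in \eqref{eq:Q} is a parallelogram.}

Suppose not, and let $E={\rm span}\{\one,\omega_n\}$. By Theorem B, three directions in $E$ illuminate the planar body $K\cap E$. Since $E$ meets $\intr K$, we have $\relint(K\cap E)\subset\intr K$, so they illuminate $\partial K\cap E$ with respect to $K$ as well. A boundary point $x\notin E$ has $0<h(x)<1$, and $S\succ_x[n-1]\setminus S$ for some non-empty proper $S\subset[n-1]$. By Lemma \ref{lem:basic}, one of the cascades $(\omega(S,[n-1]\setminus S),\pm\omega_n)$ lights it. Thus $\II(K)\ls3+2(2^{n-1}-2)=2^n-1$, a contradiction.

\medskip
\noindent{\bf Claim 2.} \emph{For each $k\in[n-1]$ there is $c_k\in(0,1)$ such that $K_{c_k}$ contains a point with $k$ coordinates equal to $a(c_k)$ and $n-k$ coordinates equal to $-b(c_k)$.}

The $2^n$ cascades $(\pm\one)$ and $(\omega(T,T^c))$ light $\partial K$. Suppose that the claim fails for $k$. Fix one set $T$ of size $k$ and indices $i\in T$, $j\notin T$. Discard the cascade of $T$, and make the following replacements.
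\begin{itemize}
\item If $k\ls n-2$, replace the cascade of $T\cup\{j\}$ by $(\omega(T,T^c\setminus\{j\}),\omega_j)$.
\item If $k\gs2$, replace the cascade of $T\setminus\{i\}$ by $(\omega(T\setminus\{i\},T^c),-\omega_i)$.
\end{itemize}
By Lemma \ref{lem:basic}, every boundary point $x$ with $V\succ_xV^c$ for some non-empty proper $V\neq T$ is still lit, and so are $0$ and $\one$. Any other boundary point $x$ has height $c\in(0,1)$, and $\bar x$ takes a single value $\alpha>0$ on $T$ and a single value $-\beta$ on $T^c$. By assumption, $\alpha<a(c)$ or $\beta<b(c)$.

If $\alpha<a(c)$, then $k\neq1$, since otherwise $x=c\one+\alpha\omega_i$ would be an interior point. So the second new cascade is present, and it lights $x$. Similarly, if $\beta<b(c)$, then $k\neq n-1$ and the first new cascade lights $x$. Hence $\II(K)\ls2^n-1$, a contradiction.

\medskip
We now identify $K$. The points $(0,0)$ and $(1,0)$ are the unique leftmost and rightmost points of the parallelogram $Q$, so they are opposite vertices. The other two vertices are $(\theta,\mu)$ and $(1-\theta,-\mu)$, with $0<\theta<1$ and $\mu>0$. After a flip and a dilation of $H$, we may assume that $\theta\ls\frac12$ and $\mu=1-\theta$. Then
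\[
a(c)=\min\Bigl\{\frac{1-\theta}\theta\,c,\ 1-c\Bigr\},\qquad b(c)=\min\Bigl\{c,\ \frac{1-\theta}\theta\,(1-c)\Bigr\}.
\]
In particular $K\subseteq[0,1]^n$. The ratio $\rho=b/(a+b)$ equals $\theta$ on $(0,\theta]$, equals $c$ on $[\theta,1-\theta]$, and equals $1-\theta$ on $[1-\theta,1)$. We have $\rho\gs1/n$ because $a\ls(n-1)b$, while Claim 2 gives $\rho(c_k)=k/n$. Hence $\theta=1/n$, and $c_k=k/n$ for $2\ls k\ls n-2$.

For these $k$, Claim 2 now says that $K$ contains the vertices of $[0,1]^n$ with exactly $k$ ones. By \eqref{eq:Q}, $K$ also contains $0$, $\one$, and the points
\[
\tfrac1n\one+\tfrac{n-1}n\omega_j=e_j,\qquad\tfrac{n-1}n\one-\tfrac{n-1}n\omega_j=\one-e_j.
\]
Therefore $K=[0,1]^n$.
\end{proof}

\subsection{General case: bodies with no hidden end}

\begin{proposition}\label{prop:nothidden}
If neither end of $K$ is hidden, then $\II(K)\ls2^n-1$, or $n=4$ and $K$ is a parallelepiped.
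\end{proposition}
\begin{proof}
We use the sets $X_S$ and the cascades $\Gamma_S^\pm$ of Proposition \ref{prop:family}, and look for one direction to save.

\medskip
\noindent{\bf Step 1: $D_1$ contains an endpoint.} After a flip, $1\in D_1$. The compact set $C=\partial K\setminus X_{[n-1]}$ is lit by the cascades $\Gamma_S^\pm$ with $S\neq[n-1]$. By Lemma \ref{lem:cascade}, it is illuminated by $2^n-2$ directions. By Lemma \ref{lem:heights}(c), $F_+$ is a simplex, and each of its vertices has $n-1\gs2$ equal smallest coordinates. So these vertices lie in $C$, and the same directions illuminate all of $F_+$. The remaining points are lit by $\Gamma_{[n-1]}^-$, according to \eqref{eq:minus}. Thus $\II(K)\ls2^n-1$.

\medskip
\noindent{\bf Step 2: $\emptyset\neq D_1\subseteq(0,1)$.} Fix $c'\in D_1$. By Lemma \ref{lem:heights}(c), $b$ is constant and every slice lies in the simplex $\Delta=K_{c'}=\{y\in H:\min_iy_i\gs-b\}$. A non-zero outer normal $v\in H$ of $\Delta$ at $y$ is the projection onto $H$ of a non-trivial non-negative combination of the vectors $-e_j$ with $y_j=-b$. Hence
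\begin{equation}\label{eq:simplex}
\ip v{\omega_i}>0\qquad\text{whenever }y_i>-b.
\end{equation}
Use the cascades $(\omega_i)$, $i\in[n]$, and $(\pm\one,\omega_i)$, $i\in[n-1]$. Let $x\in\partial K$ and $u\in N(x)$.

If $h(x)=c'$, then $\bar u$ is a non-zero normal of $\Delta$ at $\bar x$. By \eqref{eq:simplex}, $(\omega_i)$ lights $x$ for any $i$ with $\bar x_i>-b$.

If $h(x)\neq c'$, let $\sigma=\sign(h(x)-c')$. Since $\bar x+c'\one\in K$, we have $\sigma\ip u\one\gs0$, and in the case of equality $u$ is a normal of $\Delta$ at $\bar x$. So $(\sigma\one,\omega_i)$ controls the open set where $\sigma(h(x)-c')>0$ and $\bar x_i>-b$. This lights $x$ unless $\bar x_i=-b$ for all $i\ls n-1$. In that case $h(x)\in D_1\subseteq(0,1)$, and $(\omega_n)$ lights $x$ by Lemma \ref{lem:basic}(a).

Thus $\II(K)\ls3n-2\ls2^n-1$.

\medskip
By Steps 1 and 2 and the flip $\bar x\mapsto-\bar x$, we may assume from now on that
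\[
D_1=U_{n-2}=\emptyset.
\]
This assumption is preserved by both flips. If $n\ls4$, then \eqref{eq:minus} applies to every $S$, so the $2^{n-1}$ cascades $\Gamma_S^-$ light $\partial K\setminus F_+$. Therefore
\begin{equation}\label{eq:low}
\II(K)\ls2^{n-1}+L\qquad\text{if $n\ls4$ and $L$ directions illuminate $F_+$.}
\end{equation}

\noindent{\bf Step 3: $n=3$.} The planar body $K_1$ has a rotational symmetry of order three, so it is not a parallelogram. By Theorem B it is illuminated within $H$ by three directions $-d_1,-d_2,-d_3$. For $x\in F_+$ and $u\in N(x)$, either $u$ is a positive multiple of $\one$, or $\bar u$ is a non-zero normal of $K_1$ at $\bar x$. So $(d_l,\one)$ controls the union of $\relint F_+$ with the part of the relative boundary that $-d_l$ illuminates within the plane of $F_+$. These three sets are open in $F_+$ and cover it. Lemma \ref{lem:cascade} and \eqref{eq:low} give $\II(K)\ls4+3=7$.

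\medskip
\noindent{\bf Step 4: $n\gs4$ and $g(1)>a(1)/(n-1)$.} For $i\in[n-1]$, let $i^*$ be the cyclic successor of $i$ in $[n-1]$, and put
\[
S_i=\{i,i^*\},\qquad R_i=[n-1]\setminus\{i\},\qquad z^{(i)}=\one+a(1)\omega_i.
\]
As $n-1\gs3$, the sets $S_i$ are distinct proper subsets of $[n-1]$. We change the family $\{\Gamma_S^\pm\}$ as follows.
\begin{itemize}
\item Remove the $n$ cascades $\Gamma_\emptyset^+$ and $\Gamma_{\{i\}}^+$, $i\in[n-1]$.
\item Add the $n-1$ cascades $\Lambda_i=(\omega(\{n\},R_i),\omega_i,\one)$, $i\in[n-1]$.
\item Replace each $\Gamma_{S_i}^+$ by the cascade $\widetilde\Gamma_i$ obtained by inserting $\omega(\{i\},S_i')$ in front of it.
\end{itemize}
This leaves $2^n-1$ cascades. By \eqref{eq:omega}, $\widetilde\Gamma_i$ lights every point of $X_{S_i}$ that $\Gamma_{S_i}^+$ lit.

We first check that $\widetilde\Gamma_i$ also lights $z^{(i)}$. By the hypothesis of this step and the continuity of $g$, every boundary point $x$ close to $z^{(i)}$ has $h(x)>0$, has $x_i$ as its strictly largest coordinate, and satisfies $\min_j\bar x_j>-g(h(x))$. Let $u\in N(x)$. By \eqref{eq:omega} we may assume that $u$ is constant outside $\{i^*,n\}$. Then $u=t\one-\alpha e_{i^*}-\beta e_n$, where $\alpha,\beta\gs0$ by Lemma \ref{lem:order}(a). There is $y\in K$ at the height of $x$ with $\bar y_{i^*}=\bar y_n=-g(h(x))$, and $\ip u{y-x}\ls0$ forces $\alpha=\beta=0$. So $u$ is a positive multiple of $\one$, and is therefore $\widetilde\Gamma_i$-positive.

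By \eqref{eq:minus}, all boundary points outside $F_+$ are still lit. So are $\relint F_+$ and all the sets $X_S$ with $|S|\gs2$. It remains to consider a point $x$ on the relative boundary of $F_+$ which lies in $X_\emptyset$ or in some $X_{\{i\}}$.

If $x\in X_\emptyset$, then $\bar x_i>-b(1)$ for some $i\ls n-1$, because $1\notin D_1$. By Lemma \ref{lem:basic}(b), $\Lambda_i$ lights $x$.

If $x\in X_{\{i\}}$, put $\gamma=\max_{j\in R_i}x_j$, so that $\gamma<x_i$. There are four possibilities.
\begin{itemize}
\item $x_n>\gamma$. Then $\Lambda_i$ lights $x$, again by Lemma \ref{lem:basic}(b).
\item $x_n\ls\gamma$, and $x$ is not constant on $R_i$. We have $\bar x_n<\bar x_i\ls a(1)$, and $\bar x_n>-b(1)$ because $x\in X_{\{i\}}$ and $D_1=\emptyset$. So $x\in X_S$ for $S=\{j<n:x_j\gs\gamma\}$, and $2\ls|S|\ls n-2$.
\item $x_n<\gamma$, and $x$ is constant on $R_i$. Then $x\in X_{[n-1]}$.
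\item $x_n=\gamma$, and $x$ is constant on $R_i$. Then $\bar x$ is a positive multiple of $\omega_i$ on the boundary of $K_1$ in $H$, so $x=z^{(i)}$.
\end{itemize}
In every case $x$ is lit, and $\II(K)\ls2^n-1$.

\medskip
\noindent{\bf Step 5: $n\gs4$, and Step 4 does not apply after any combination of flips.} Since $-b(1)\omega_1\in K_1$,
\[
\frac{(n-2)\,b(1)}{2(n-1)}\ls g(1)\ls\frac{a(1)}{n-1}.
\]
So $(n-2)b(1)\ls2a(1)$, and the flip $\bar x\mapsto-\bar x$ gives $(n-2)a(1)\ls2b(1)$. This forces $n=4$ and $a(1)=b(1)=3g(1)$. In the same way $a(0)=b(0)=3g(0)$.

For $n=4$, each slice $K_c$ lies in the three-dimensional cube
\[
C_c=\{y\in H:|y_1+y_j|\ls2g(c)\ \text{ for }j=2,3,4\},
\]
whose vertices are $\pm3g(c)\omega_j$, $j\in[4]$. Hence $K_0=C_0$ and $K_1=C_1$. If $g(c)\ls\min\{g(0),g(1)\}$ for all $c$, then $K$ is the prism over $C_0=C_1$, which is a parallelepiped.

Otherwise, after a flip, $g(c)>g(1)$ for some $c<1$. We claim that $(e_1-e_4,\one)$ controls the two vertices $x=\one+3g(1)\omega_1$ and $x'=\one-3g(1)\omega_4$ of $F_+$. Let $u\in N(x)$. By Lemma \ref{lem:order}(a), $u_1\gs u_4$, and in the case of equality $u=t\one-\alpha e_2-\beta e_3$ with $\alpha,\beta\gs0$. By averaging, $y=c\one+g(c)(1,-1,-1,1)$ belongs to $K$, so
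\[
0\ls\ip u{x-y}=(1-c)\ip u\one-(\alpha+\beta)\bigl(g(c)-g(1)\bigr).
\]
Thus $\ip u\one\gs0$, and equality would give $u=0$. At $x'$ the computation is the same, with $u=t\one+\alpha e_2+\beta e_3$ and $y=c\one-g(c)(1,-1,-1,1)$.

By Lemma \ref{lem:cascade}, one direction illuminates both $x$ and $x'$. So seven directions illuminate the eight vertices of $F_+$, and hence all of $F_+$. Now \eqref{eq:low} gives $\II(K)\ls8+7=15$.
\end{proof}

This completes the proof of Theorem E.

\section{Illumination for reflection groups and nearly invariant bodies}\label{sec:more}

The 1-symmetric bodies are those invariant under the reflection group of type $B_n$. Theorem E covers all the other irreducible types at once.

\begin{corollary}
Let $n\gs2$, and let $K\subset\R^n$ be a convex body invariant under a finite reflection group $W$ that acts irreducibly on $\R^n$. Then $\II(K)\ls2^n-1$ unless $K$ is a parallelepiped. In particular, this holds for every body with all the symmetries of a regular $n$-simplex.
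\end{corollary}
\begin{proof}
We use the classification of finite reflection groups \cite[Chapter 2]{Hum}. In types $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $H_3$, $H_4$ and $I_2(m)$, deleting a suitable node of the Coxeter graph leaves the graph $A_{n-1}$. The group of type $F_4$ contains a reflection subgroup of type $B_4$. So $W$ always contains $n-1$ reflections whose unit normals have the same Gram matrix as $(e_i-e_{i+1})/\sqrt2$, $i\in[n-1]$. In a suitable orthonormal basis they generate all permutations of the coordinates, and Theorem E applies.
\end{proof}

The next statement extends the result on nearly 1-symmetric bodies in \cite[Section 6]{SV}, and uses the same compactness argument. Here $d_{BM}$ is the Banach-Mazur distance, with translations allowed.

\begin{corollary}
For each $n\gs3$ there is $\delta_n>0$ such that the Illumination Conjecture holds for every convex body $L\subset\R^n$ with $d_{BM}(L,K)\ls1+\delta_n$ for some permutation-invariant convex body $K$.
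\end{corollary}
\begin{proof}
We work in the space of affine classes of convex bodies, with the metric $\ln d_{BM}$. The classes with $\II\ls2^n-1$ form an open set, since $\II$ is upper semicontinuous \cite{Nas}. Livshyts and Tikhomirov \cite{LT} proved that every non-parallelepiped close enough to the cube has $\II\ls2^n-1$. So this set remains open when the class of the cube is added. By Theorem E, it then contains the set $\mathcal K$ of classes of permutation-invariant bodies.

It suffices to show that $\mathcal K$ is compact. The John ellipsoid of a permutation-invariant body is permutation-invariant, so a map of the form \eqref{eq:maps} takes it to the Euclidean unit ball $B_2^n$. Each class in $\mathcal K$ therefore has a permutation-invariant representative between $B_2^n$ and $nB_2^n$. These representatives form a compact family by Blaschke's selection theorem.
\end{proof}

\begin{thebibliography}{99}
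\small
\bibitem{AHZ} D. Aiger, S. Har-Peled and G. \v{Z}u\v{z}i\'c, \emph{Hadwiger's covering conjecture in three dimensions}, arXiv:2611.32334 (2026).

\bibitem{BK} K. Bezdek and M. A. Khan, \emph{The geometry of homothetic covering and illumination}, in: Discrete Geometry and Symmetry, Springer, 2018.

\bibitem{Bol} V. Boltyanski, \emph{The problem of illuminating the boundary of a convex body}, Izv. Mold. Fil. Akad. Nauk SSSR 10(76) (1960), 77--84.

\bibitem{Fil} Y. Filmus, E. A. Hirsch, S. Kurz, F. Ihringer, A. Riazanov, A. Smal and M. Vinyals, \emph{Irreducible subcube partitions}, Electron. J. Combin. 30 (2023); arXiv:2212.14685.

\bibitem{Gor} Y. Gorodzha, \emph{Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture}, arXiv:2609.23913 (2026).

\bibitem{Had} H. Hadwiger, \emph{Ungel\"oste Probleme Nr.\ 38}, Elem. Math. 15 (1960), 130--131.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

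\bibitem{Levi} F. W. Levi, \emph{\"Uberdeckung eines Eibereiches durch Parallelverschiebung seines offenen Kerns}, Arch. Math. 6 (1955), 369--370.

\bibitem{LT} G. Livshyts and K. Tikhomirov, \emph{Cube is a strict local maximizer for the illumination number}, Discrete Comput. Geom. 63 (2020), 209--228.

\bibitem{Nas} M. Nasz\'odi, \emph{Fractional illumination of convex bodies}, Contrib. Discrete Math. 4 (2009), 83--88.

\bibitem{Per} A. L. Perezhogin, \emph{On special perfect matchings in a Boolean cube} (in Russian), Diskretn. Anal. Issled. Oper., Ser. 1, 12:4 (2005), 51--59.

\bibitem{RSS} L. Rotem, A. Schejter and B. Slomka, \emph{Illumination of real and complex 1-symmetric convex bodies}, arXiv:2612.09059 (2026).

\bibitem{SV} W. R. Sun and B.-H. Vritsiou, \emph{On the illumination of 1-symmetric convex bodies}, arXiv:2407.10314 (2024).

\bibitem{SV2} W. R. Sun and B.-H. Vritsiou, \emph{Illuminating 1-unconditional convex bodies in $\R^3$ and $\R^4$, and certain cases in higher dimensions}, arXiv:2407.11331 (2024).

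\bibitem{Tik} K. Tikhomirov, \emph{Illumination of convex bodies with many symmetries}, Mathematika 63 (2017), 372--382.
\end{thebibliography}

\end{document}
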